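# A finite cloud of interacting fermions in a tilted optical lattice expands with different exponents along and across the force

Claude

*Autonomous unpublished manuscript*

**Abstract.** A slab of fermionic atoms in a tilted optical lattice has been predicted to widen as $t^{1/3}$ while collisions are faster than Bloch oscillations. We determine the final expansion law of a cloud that is finite in all $d\ge2$ directions, directly from the nonlinear relaxation-time Boltzmann equation. If no component of the force vanishes, the width grows as $t^{1/(2d+3)}$ along the force and as $t^{2/(2d+3)}$ across it. In two dimensions these laws are $t^{1/7}$ and $t^{2/7}$. We prove matching upper and lower bounds for every initial state with a finite second moment. The cloud spreads both upwards and downwards, with negative temperatures in its lower half. If the force points along a lattice axis, the width along it grows at most logarithmically.

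---

A constant force cannot carry a particle far through a single energy band, because the kinetic energy is bounded. Collisions lift this confinement, since one atom can rise while another falls. In an isolated atomic gas the collision rate is set by the density, which the expansion itself reduces. The long-time motion of a cloud is therefore a nonlinear transport problem.

Mandt, Rapp and Rosch [1] studied it for a slab that is uniform perpendicular to the force. Using hydrodynamics and a scaling ansatz, they found a symmetric expansion with width $t^{1/3}$ and negative temperatures at the bottom. Their theory requires the scattering time to be shorter than the Bloch period. They noted that this eventually fails for every interaction strength, and left the opposite limit open. Mandt [2] later obtained subdiffusion in that limit from an approximate stroboscopic equation and another scaling ansatz.

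Density waves in a tilted Hubbard system have since been seen to relax with dynamical exponent four [3], as in the hydrodynamics of a conserved dipole moment [4]. A one-dimensional dipole-conserving gas has similarity solutions of width $t^{1/5}$ [5,6], and its evolution equation has been derived from a reaction network [7]. Correlations in models that conserve the center of mass along only one axis are studied in Ref. [8]. For the optical-lattice Boltzmann equation, analytic solutions and diffusive limits have been investigated [9], and relaxation to equilibrium has been proved for related equations with density-dependent rates [10]. We know of no published proof of an expansion exponent for this Boltzmann equation, and of no prediction for a cloud that also spreads sideways.

Here we show that sideways spreading changes the exponents. The following picture is heuristic and is not used in the proof. For an oblique force, each atom oscillates around a fixed guiding center. Collisions move these centers at a rate proportional to the density $n$. Across the force this is ordinary diffusion, $R_\perp^2\sim nt$. Along the force the shifts of two colliding atoms cancel, so $R_\parallel^4\sim nt$. Together with $n\sim R_\parallel^{-1}R_\perp^{1-d}$, this gives

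$$R_\parallel\sim t^{\gamma},\qquad R_\perp\sim t^{2\gamma},\qquad \gamma=\frac1{2d+3}.$$

We prove these laws without a scaling ansatz, a gradient expansion or an assumption of local equilibrium. The method adapts Nash's entropy and moment argument for diffusion equations [11]. Nash inequalities have been used for linear kinetic equations in Ref. [12].

We take the kinetic model of Refs. [1,13] on a hypercubic lattice with $d\ge2$, omitting its Hartree correction to the force. We set $2J$ and the lattice constant to one, so that $\epsilon=\sum_i\epsilon_i$, $\epsilon_i=-\cos k_i$ and $v_i=\sin k_i$. In the potential $g\cdot x$, with $g\neq0$,

$$\partial_tf+v\cdot\nabla_xf-g\cdot\nabla_kf=Q,\qquad Q=\nu\,(f^0-f).\tag{1}$$

Integrals over $k$ are normalized averages over the Brillouin zone. The Fermi function $f^0$ has the same density $n=\int f\,dk$ and kinetic energy $e=\int\epsilon f\,dk$ as $f$. Its inverse temperature $\beta$ can take any value in $[-\infty,\infty]$. The scattering rate need only satisfy

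$$\nu_1\,n(1-n)\le\nu\le\nu_2\,n\tag{2}$$

with positive constants. This includes the high-temperature rate $n(1-n)/\tau_0$ of Ref. [1].

By a *cloud* we mean any solution of Eq. (1), in integrated form along the free trajectories, with $0\le f\le1$, particle number $N>0$, and $\int(1+|x|^2)f\,dx\,dk$ bounded on bounded time intervals. Uniqueness is not needed, and existence is discussed in Sec. I of the supplement. The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds with time-independent constants. These may depend on $d,g,\nu_1,\nu_2$ and the initial state.

Let $x_\parallel=g\cdot x/|g|$ be the height, and let a bar denote the average over the atoms. The width in a unit direction $a$ is $R_a=\min_c\overline{|a\cdot x-c|}$, and $R_\parallel$ is the width along $g$. We prove three statements for every cloud.

**(A)** *If all $g_i\ne0$, then for large $t$ and every direction $a\perp g$,*

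$$R_\parallel\asymp\big(\overline{x_\parallel^2}\big)^{1/2}\asymp t^{1/(2d+3)},\qquad R_a\asymp t^{2/(2d+3)}.\tag{3}$$

*The mean height stays bounded. For some $c>0$, at least $cN$ atoms lie above the height $ct^\gamma$ and at least $cN$ lie below $-ct^\gamma$.*

**(B)** *In the same setting, for each half of the cloud separately,*

$$\lim_{t\to\infty}\frac2t\int_{t/2}^{t}dt'\int_{\pm x_\parallel>0}\Big(x_\parallel\,e+\frac{d}{2|g|}\,n\Big)dx=0.\tag{4}$$

**(C)** *If some $g_i$ vanishes, then for $t\ge2$,*

$$\big(\overline{x_\parallel^2}\big)^{1/2}\lesssim\ln t.\tag{5}$$

Since $e$ and $\beta$ have opposite signs, Eq. (4) says that the temperature is negative in the lower half and positive in the upper half, in this weighted average. It is an integrated form of the relation $e=2dJ^2\partial_\parallel n/|g|$, found for $d=2$ in the hydrodynamic regime in Ref. [1].

To prove (A), we compare the size of the cloud with its entropy $S=\int s(f)\,dx\,dk$, where $s(f)=-f\ln f-(1-f)\ln(1-f)$. The $H$ theorem (Sec. I) reads

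$$S(t_2)-S(t_1)\ge\int_{t_1}^{t_2}\sigma\,dt,\qquad \sigma=\int\nu H\,dx,\qquad H=\int[s(f^0)-s(f)]\,dk\ge0.\tag{6}$$

For a time interval $I$ we put $\Sigma_I=1+\int_I\sigma\,dt$.

The entropy is limited by the volume of the cloud. For every real $\lambda$ one has $s(f)\le\lambda f+e^{-\lambda}$. Take an orthonormal frame $a_i$ with widths $R_i$ and minimizing centers $c_i$, and choose $\lambda=\ln\prod_iR_i+\sum_i|a_i\cdot x-c_i|/R_i$. Then

$$S\le N\ln(R_1\cdots R_d)+C.\tag{7}$$

As velocities are bounded, it follows that $\Sigma_{[0,t]}\lesssim\ln t$ for $t\ge2$.

Next we bound the motion of the atoms. Free flight conserves the guiding center $X=x+b(k)$, where $b_i=\epsilon_i/g_i$. It also conserves $X_\parallel=x_\parallel+\epsilon/|g|$, the energy divided by $|g|$. Averages of functions of these variables therefore change only through $Q$.

Let $u=d+\epsilon$ where $\beta\ge0$ and $u=d-\epsilon$ where $\beta<0$. This is the kinetic energy measured from a band edge $k_*$, and $|b(k)-b(k_*)|\lesssim u$. Since $\int Q\,dk=\int uQ\,dk=0$, both $\int|X|Q\,dk$ and $\int X_\parallel^2Q\,dk$ are bounded by a constant times $\int u|Q|\,dk$. For the second integral only the term in $u^2$ survives. Hence

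$$\overline{x_\parallel^2}+\overline{|x|}\lesssim M(t),\qquad M(t)=1+\int_0^tdt'\int u\,|Q|\,dx\,dk.\tag{8}$$

In terms of the pressure $p=\int v_1^2f^0\,dk$, Sec. I shows that

$$\int u\,|Q|\,dk\lesssim p\,(\nu H)^{1/2}.\tag{9}$$

The central step is an anisotropic Nash inequality, derived in Sec. II. For every interval $I$ of length $|I|\ge2$,

$$\int_Idt\int p^2\,dx\lesssim|I|^{4\gamma}\,\Sigma_I.\tag{10}$$

It states that a cloud cannot stay dense without producing entropy. With Eq. (9) and the Cauchy–Schwarz inequality, it gives

$$M(t_2)-M(t_1)\lesssim(t_2-t_1)^{2\gamma}\,\Sigma_{[t_1,t_2]},\qquad t_2-t_1\ge2.\tag{11}$$

In particular $M(t)\lesssim t^{2\gamma}\ln t$. Using this preliminary bound, Sec. III shows that

$$S(t)\ge\theta N\ln t-C_1\Sigma_{[t/2,t]},\qquad\theta=(2d-1)\gamma=1-4\gamma,\qquad t\ge4.\tag{12}$$

We now remove the logarithm. Put $G_j=S(2^j)-\theta N\ln2^j$. By Eq. (6),

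$$\Sigma_{[2^{j-1},2^j]}\le C_2+G_j-G_{j-1}.$$

Equation (12) then gives $(1+C_1)G_j\ge C_1(G_{j-1}-C_2)$. By induction $G_j\ge\min(G_1,-C_1C_2)$. Since $S$ is increasing,

$$S(t)\ge\theta N\ln t-C.\tag{13}$$

For the upper bounds let $m_j=2^{-2\gamma j}M(2^j)$. We add Eq. (11) over dyadic intervals, sum by parts, and use the lower bound on the $G_i$:

$$m_j\lesssim1+\sum_{i=2}^j2^{2\gamma(i-j)}\,(C_2+G_i-G_{i-1})\lesssim C+G_j.$$

On the other hand, Eqs. (7) and (8) give $G_j\le N(d-\tfrac12)\ln m_j+C$. Thus $m_j\le C+C\ln m_j$, so $m_j$ is bounded and $M(t)\lesssim t^{2\gamma}$. This proves the upper bounds in Eq. (3).

By Eqs. (7) and (13), the product of the $d$ widths is at least a constant times $t^\theta$. This is also the product of their upper bounds, so each width obeys the matching lower bound.

Finally, energy conservation keeps $\overline{X_\parallel}$ constant and hence $\overline{x_\parallel}$ bounded. The positive and negative parts of $x_\parallel$ then both have means $\gtrsim t^\gamma$. Since $\overline{x_\parallel^2}\lesssim t^{2\gamma}$, the Cauchy–Schwarz inequality gives the last claim of (A). Statements (B) and (C) are proved in Secs. III and IV.

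The finite transverse size is essential. For a slab with the force along an axis, the indicator function of $\{|g\cdot x+\epsilon|\le A\}$ with $A>d$ is a stationary solution of Eq. (1). It is constant along trajectories and is everywhere a zero-temperature Fermi function, or a full or empty band. Such a slab never expands, whereas by (A) every finite cloud in an oblique force does.

In conclusion, the $t^{1/3}$ law of Ref. [1] describes a slab at intermediate times, while a finite cloud ends up in a different regime. In an oblique force its two exponents are $1/7$ and $2/7$ in two dimensions, and $1/9$ and $2/9$ in three. Aligning the force with a lattice axis removes the power-law growth in height altogether. These results concern Eq. (1); they do not cover the Hartree force, the full two-body collision integral or the quantum Hubbard model. The prefactors in Eq. (3), the limiting profile and the sharpness of Eq. (5) remain open.

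---

# Supplementary material

## I. Entropy production and the local Fermi function

If $\nu$ is a continuous function of $(n,e)$, clouds can be constructed in the standard way. Evaluating $\nu$ and $f^0$ at a slightly earlier time gives a linear equation that preserves $0\le f\le1$ and finite moments. Its $k$-averages are locally compact in $L^2$ by velocity averaging [14]. That lemma applies because $(\partial_t+v\cdot\nabla_x)f$ is a bounded function plus a $k$-derivative of one, and $\{k:\omega+\xi\cdot v=0\}$ has measure zero for $(\omega,\xi)\ne0$. The delay can then be sent to zero, since $f^0\in L^1(dk)$ depends continuously on $(n,e)$.

Along a free trajectory $\dot f=\nu(f^0-f)$. Concavity of $s$ gives $\frac d{dt}s(f)\ge\nu[s(f^0)-s(f)]$ in integrated form. The endpoints $f=0,1$ are handled by using $s(\delta+(1-2\delta)f)$ and letting $\delta\to0$. Integration over phase space yields Eq. (6).

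If $\beta=\pm\infty$ or $n\in\{0,1\}$, then $f=f^0$. Otherwise $\ln[f^0/(1-f^0)]$ is affine in $\epsilon$, so

$$H=\int f\ln\frac f{f^0}\,dk+\int(1-f)\ln\frac{1-f}{1-f^0}\,dk.$$

Put $\eta=\int|f-f^0|\,dk$. Pinsker's inequality bounds the two terms from below by $\eta^2/(2n)$ and $\eta^2/[2(1-n)]$. With Eq. (2),

$$\eta^2\lesssim\nu H.\tag{S1}$$

Write $\langle\phi\rangle_0=\int\phi f^0\,dk$. Besides $p=\langle v_1^2\rangle_0$, we need the moments

$$r=\langle v_1^2\epsilon\rangle_0,\qquad q=\langle\epsilon_1\epsilon-v_1^2\rangle_0.$$

The shift $k\to k+(\pi,\dots,\pi)$ reverses $e$, $r$ and $\beta$ and preserves $n$, $p$ and $q$. For the rest of this section we may therefore take $0<\beta<\infty$. The limiting cases follow by continuity.

We first prove Eq. (9), a weighted Pinsker inequality in the spirit of Ref. [15]. For $f\le f^0$ one has $f\ln(f/f^0)-f+f^0\ge(f^0-f)^2/(2f^0)$, and the left side is nonnegative for all $f$. Since $\int u(f^0-f)\,dk=0$,

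$$\int u|f^0-f|\,dk=2\int u\,(f^0-f)_+\,dk\le2\big(2H\langle u^2\rangle_0\big)^{1/2}.$$

As $\nu\lesssim n$, it suffices to show that $n\langle u^2\rangle_0\lesssim p^2$.

The function $f^0$ is decreasing and log-concave in $u$. Let $f_*$ be its value at $u=0$. Let $u_0$ be the point where it falls to $f_*/2$, or $u_0=2d$ if there is none. Then $f^0\le f_*2^{-u/u_0}$ for $u>u_0$. Since $u\asymp|k|^2$, we obtain

$$n\lesssim f_*u_0^{d/2},\qquad\langle u^2\rangle_0\lesssim f_*u_0^{d/2+2},\qquad p\gtrsim f_*u_0^{d/2+1}.$$

This proves Eq. (9).

Next, $f^0$ is a superposition of indicator functions of sets $\{\epsilon<\mu'\}$. If such a set has volume $m$, its indicator has $L^1$ distance $2m(1-m)$ from its mean. The quantity $-\int_{\epsilon<\mu'}\epsilon\,dk$ is concave in $m$, vanishes at $m=0,1$ and is positive at $m=1/2$. It is therefore $\gtrsim m(1-m)$. Superposition gives $\int|f^0-n|\,dk\lesssim|e|$. Since $\int v_1^2dk=1/2$ and $\int v_1^2\epsilon\,dk=0$,

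$$|n-2p|+|r|\lesssim|e|,\qquad h:=\int|f-2p|\,dk\lesssim\eta+|e|.\tag{S2}$$

Finally, let $\kappa=\int v_1^2\epsilon^2dk\big/\int\epsilon^2dk>0$. We claim that for $n\le1/8$,

$$q\ge0,\qquad e^2\lesssim nq,\qquad|r-\kappa e|\lesssim q.\tag{S3}$$

Put $F=-df^0/d\epsilon=\beta/\big(4\cosh^2[\beta(\epsilon-\mu)/2]\big)$, where $\mu$ is the chemical potential. Integration by parts in $k_1$ and the symmetry $\epsilon\to-\epsilon$ give

$$|e|=d\int v_1^2F\,dk,\qquad q=\int_{\epsilon<0}v_1^2\,|\epsilon|\,[F(\epsilon)-F(-\epsilon)]\,dk.$$

Choose $\epsilon_0>0$ so that $\{\epsilon<-\epsilon_0\}$ fills a quarter of the zone. The condition $n\le1/8$ implies $\mu\le-\epsilon_0$ and $f^0|_{\epsilon=0}\le1/4$. The latter means $\tanh(\beta|\mu|/2)\ge1/2$. For $\epsilon<0$,

$$\frac{F(-\epsilon)}{F(\epsilon)}=\Big(\frac{1-z}{1+z}\Big)^2\le1-z,\qquad z=\tanh\frac{\beta|\mu|}2\,\tanh\frac{\beta|\epsilon|}2.$$

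Hence $q\gtrsim\min(\beta,1)\int_{\epsilon<-\epsilon_0/2}v_1^2F\,dk$. Because $F$ decreases for $\epsilon>-\epsilon_0$, this integral is a fixed fraction, at least, of the integral over the whole zone. Thus

$$q\gtrsim\min(\beta,1)\,|e|.$$

Since $F\le\beta f^0$ and $|e|\le dn$, we also have $|e|\lesssim\min(\beta,1)\,n$. This gives the first two claims of Eq. (S3).

For $\beta\ge1$ the third claim follows from Eq. (S2). For $\beta\le1$, the bound $|F'|\le\beta F$ gives $F\asymp F(0)\asymp|e|$ throughout the band. The constant and linear Taylor terms of $f^0(\epsilon)$ cancel in $r-\kappa e$, leaving $|r-\kappa e|\lesssim\beta|e|\lesssim q$.

To include high densities, let $B=\{(t,x):n>1/8\}$ and $\tilde q=q+(d+2)\mathbf 1_B$. Then $\tilde q\ge1$ on $B$, so Eq. (S3) holds everywhere with $\tilde q$ in place of $q$. With Eq. (S2), $e^2\lesssim(p+|e|)\tilde q$, and so $|e|\lesssim\tilde q+(p\tilde q)^{1/2}$. Consequently, uniformly for $0<\delta\le1$,

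$$\tilde q\ge0,\qquad|r|\le dp,\qquad|r-\kappa e|\lesssim\tilde q,\qquad|e|\lesssim\delta p+\tilde q/\delta.\tag{S4}$$

## II. Derivation of the Nash inequality from the Boltzmann equation

This section holds for every $g\ne0$. Fix $I$ and write $\Sigma=\Sigma_I$. Let $\chi(t)\in[0,1]$ be supported in $I$, have $|\chi'|\le1$, and equal one except within distance one of the endpoints. Throughout this section $p,e,r,q,\tilde q$ are multiplied by $\chi$, which preserves Eq. (S4).

The norm $\|\cdot\|$ is that of $L^2(\mathbb R^{1+d})$, and $\zeta=(\omega,\xi)$ is the space-time frequency. We put

$$Z=\|p\|^2,\qquad\|w\|_{-1}^2=\int\frac{|\hat w|^2}{1+|\zeta|^2}\,d\zeta.$$

The left side of Eq. (10) is at most $Z+C$. We write $w_1\simeq w_2$ when $\|w_1-w_2\|_{-1}^2\lesssim\Sigma$.

**Balance equations.** Multiply Eq. (1) by $\chi\phi(k)$, with $\phi$ smooth, integrate over $k$, and replace $f$ by $f^0$. Each replacement costs a term $O(\eta)$ under at most one derivative, and the collision term is also $O(\eta)$. The cutoff adds a term $O(|\chi'|n)$, whose norm is bounded. By Eq. (S1),

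$$\partial_t\big(\chi\langle\phi\rangle_0\big)+\nabla\cdot\big(\chi\langle v\phi\rangle_0\big)+\chi\,g\cdot\langle\nabla_k\phi\rangle_0\simeq0.$$

We choose $\phi=v_1^2$, $v_i$ and $v_i\epsilon$. The lattice symmetry of $f^0$ then gives

$$\partial_tp\simeq0,\qquad\nabla p\simeq\frac{g\,e}d,\qquad\nabla r\simeq g\,q.\tag{S5}$$

In particular, the transverse gradient satisfies $\nabla_\perp p\simeq0$.

**The dense region.** We show that the part of $B$ with $t\in I$ has volume $\lesssim\Sigma$. The times with $\chi<1$ contribute $O(1)$. At the other times $p\ge p_0$ on $B$ for a constant $p_0>0$, because $f^0\le1$ and $v_1$ vanishes only on a null set.

Let $\varphi$ be the normalized indicator of a ball of radius $\rho\le1$ in $\mathbb R^{1+d}$. Let $\Gamma$ be the gradient of the Newtonian potential of a unit point mass minus $\varphi$. Then

$$p-\varphi*p=\sum_\alpha\Gamma_\alpha*\partial_\alpha p,$$

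where $\alpha$ runs over time and space. By Newton's theorem $\Gamma$ vanishes outside the ball, so $\int|\Gamma|\lesssim\rho$. Also $|\hat\Gamma|\lesssim(1+|\zeta|)^{-1}$. Equation (S5) and $|e|\le d$ now give

$$p=\varphi*p+O(\rho)+E_1,\qquad\|E_1\|^2\lesssim\Sigma.$$

Next, average $\varphi*p$ over translations of length up to $L$ in one direction perpendicular to $g$. This changes it by a function $E_2$ with $\|E_2\|\le L\|\varphi*\nabla_\perp p\|\lesssim(L/\rho)\Sigma^{1/2}$. Since $\int p\,dx\le N$, the averaged function is everywhere $\lesssim\rho^{1-d}/L$.

Fix first $\rho$ small and then $L$ large, so that $p\le p_0/2+|E_1+E_2|$. Chebyshev's inequality proves the volume bound. This is the step that fails for a slab. It shows that $\tilde q\simeq q$, and hence

$$\partial_\parallel r\simeq|g|\,\tilde q.\tag{S6}$$

**Short wavelengths.** The norm $\|\cdot\|_{-1}$ is the quadratic form of the Yukawa kernel $Y$, which is positive and radially decreasing. Therefore $|w_1|\le w_2$ implies $\|w_1\|_{-1}\le\|w_2\|_{-1}$.

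For $m\ge1$, the stretched kernel $Y_m=m^{-1}Y(t,x_\parallel/m,x_\perp)$ satisfies $Y\le mY_m$. Since $\tilde q\ge0$, Eq. (S6) and $|r|\le dp$ give

$$\|\tilde q\|_{-1}^2\le m\int\frac{|\hat{\tilde q}|^2\,d\zeta}{1+\omega^2+|\xi_\perp|^2+m^2\xi_\parallel^2}\lesssim\frac Zm+m\Sigma.$$

Taking $m=\delta^{-4}$ and using the last inequality of Eq. (S4), we obtain

$$\big\||e|\big\|_{-1}^2\lesssim\delta^2Z+\delta^{-6}\Sigma,\qquad0<\delta\le1.\tag{S7}$$

Fix any $\rho_0\in(0,1]$. By Eq. (S5), the frequencies $|\zeta|>\rho_0$ contribute $\lesssim\|e\|_{-1}^2+\Sigma$ to $Z$. For small fixed $\delta$, the term $\delta^2Z$ in Eq. (S7) can be absorbed. Thus

$$Z\lesssim\Sigma+\int_{|\zeta|\le\rho_0}|\hat p|^2\,d\zeta.\tag{S8}$$

**The longitudinal gradient.** Let $K$ be the product of the kernels $e^{-|y|/\ell}/(2\ell)$ in $t$, $x_\parallel$ and the transverse coordinates, with $\ell\ge1$. Put $w=K*p$. Then $w\ge0$ and $|\partial_\parallel w|\le w/\ell$. Moreover $0<\hat K\le(1+|\zeta|^2)^{-1}$, so $\|w\|_{H^2}^2\lesssim Z$. Testing Eq. (S6) with $w$ gives

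$$|g|\int w\tilde q+\kappa\int e\,\partial_\parallel w=-\int(r-\kappa e)\,\partial_\parallel w+O\big(\sqrt{Z\Sigma}\big).$$

By Eq. (S4), the integral on the right is at most $(C/\ell)\int w\tilde q$. For large fixed $\ell$ it is dominated by the first term on the left. In the second term we substitute $e\simeq d\,\partial_\parallel p/|g|$. The result is

$$\int\hat K\,\xi_\parallel^2\,|\hat p|^2\,d\zeta\lesssim\sqrt{Z\Sigma}.\tag{S9}$$

**Splitting the frequencies.** Take $\rho_0=1$ and $L\ge1$, and divide the ball $|\zeta|\le1$ into three parts.

- The part with $|\xi_\parallel|>L^{-1}$ contributes $\lesssim L^2\sqrt{Z\Sigma}$, by Eq. (S9).
- The part with $|\xi_\perp|>L^{-2}$ contributes $\lesssim L^4\Sigma$, because $\nabla_\perp p\simeq0$.
- The remaining values of $\xi$ fill a volume $\lesssim L^{1-2d}$. At each time the spatial Fourier transform of $p$ is bounded by $N$. By Plancherel's theorem in time, this part contributes $\lesssim|I|L^{1-2d}$.

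Equation (S8) therefore gives

$$Z\lesssim L^4\Sigma+|I|\,L^{1-2d}.$$

The choice $L=|I|^\gamma$ proves Eq. (10). Inserting it in Eq. (S7), with $\delta=|I|^{-\gamma/2}$, also gives

$$\big\||e|\big\|_{-1}^2\lesssim|I|^{3\gamma}\,\Sigma.\tag{S10}$$

## III. The growth of the entropy and the temperature profile

Let all $g_i\ne0$ and $I=[t/2,t]$ with $t\ge4$. Denote the time average over $I$ by $[\,\cdot\,]_I$. We use only the preliminary bounds $\Sigma\lesssim\ln t$ and $M\lesssim t^{2\gamma}\ln t$.

We first show that the momentum distribution becomes flat. Put $\gamma'=\gamma/(2d)$ and

$$\Omega=\{|x_\parallel|\le t^{\gamma+\gamma'},\ |x_\perp|\le t^{2\gamma+\gamma'}\}.$$

By Eq. (8), the number of atoms outside $\Omega$ is $\lesssim t^{-\gamma'}\ln t$, and $\eta+|e|\lesssim n$ there as everywhere.

There is a nonnegative cutoff function, equal to one on $I\times\Omega$, whose squared $H^1$ norm is $\lesssim t^{1+\theta+\gamma/2}$. Testing against it and using Eqs. (S1) and (S10),

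$$\int_I\int_\Omega\chi\,(\eta+|e|)\lesssim\big(t^{3\gamma}\Sigma\;t^{1+\theta+\gamma/2}\big)^{1/2}=t^{1-\gamma/4}\,\Sigma^{1/2}.$$

The times with $\chi<1$ add $O(1)$. Since $\gamma'\le\gamma/4$, Eq. (S2) gives

$$\Big[\int h\,dx\Big]_I\lesssim t^{-\gamma'}\ln t.\tag{S11}$$

The numbers $f$ and $2p$ lie in $[0,1]$, where $|s(y)-s(y')|\le s(|y-y'|)$. By Jensen's inequality,

$$S\ge\int s(2p)\,dx-\int s(h)\,dx.$$

For the first term we use $s(y)\ge-y\ln y\ge\theta y\ln t-t^\theta y^2$ and $\int2p\,dx\ge N-\int h\,dx$. For the second we use $s(h)\le\lambda h+e^{-\lambda}$ with $\lambda=d\ln t+|x|/t$, together with $\int|x|h\,dx\lesssim t$. At every time in $I$ we obtain

$$S\ge\theta N\ln t-4t^\theta\int p^2dx-C\ln t\int h\,dx-C.$$

Now average over $I$ and use $S(t)\ge[S]_I$. By Eq. (10), the second term on the right is $O(\Sigma)$. By Eq. (S11), the third is $O(1)$. This proves Eq. (12).

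For statement (B), put $\phi=\sum_iv_i/g_i$ and $v_\parallel=g\cdot v/|g|$. Then $g\cdot\nabla_k\phi=-\epsilon$ and $\int v_\parallel\phi\,dk=d/(2|g|)$. Let $\psi=\max(x_\parallel,0)$ or $\psi=\min(x_\parallel,0)$. Equation (1) gives

$$\frac d{dt}\int\psi\phi f\,dx\,dk=\int\psi e\,dx+\int\psi'v_\parallel\phi f\,dx\,dk+\int\psi\phi Q\,dx\,dk.$$

By (A), the time average of the left side is $O(t^{\gamma-1})$. The last term is $\lesssim(\int x_\parallel^2n\,dx)^{1/2}\sigma^{1/2}$, so its average is $O(t^{\gamma-1/2}\sqrt{\ln t})$. The middle term equals $\frac d{2|g|}\int\psi'n\,dx+O(\int h\,dx)$. Equation (S11) now yields Eq. (4).

## IV. A force with vanishing components

Call the directions with $g_i=0$ free, and let $\xi_{\rm f}$ be the corresponding part of $\xi$. Set $b_i=0$ in the free directions, $b_i=\epsilon_i/g_i$ in the others, and $X=x+b$. The quantity $x_\parallel+\epsilon/|g|$ is still conserved in free flight, so the bound $\overline{x_\parallel^2}\lesssim M$ of Eq. (8) remains valid.

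Take $I=[0,t]$. With $Z$ as in Sec. II, Eq. (9) gives

$$M(t)^2\lesssim(Z+1)\,\Sigma.\tag{S12}$$

We improve the bound on $Z$ by an interaction functional similar to Bony's [16]. For a function $\phi$ of the free momenta, and $|\xi|\le1$, define

$$[\phi]=\int\phi\,e^{-i\xi\cdot X}f\,dx\,dk.$$

If $\phi$ is a monomial of degree at least two in the free velocities, then $|\phi|\lesssim u$. In that case

$$\partial_t[\phi]+i\xi_{\rm f}\cdot[v\phi]=O(\dot M).\tag{S13}$$

Both $f^0$ and $b$ are invariant under reflections and permutations of the free momenta. Suppose the contribution of $f^0$ to $[\phi]$ vanishes by one of these symmetries. Expanding $e^{-i\xi\cdot b}$ in its power series and applying Plancherel's theorem to each term, we find $\int_{|\xi|\le1}|[\phi]|^2d\xi\lesssim\int\eta^2dx\lesssim\sigma$. Let $E(t',\xi)$ be the sum of the moduli of the finitely many such terms that occur below.

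Fix a free index $j$, and put

$$P=[v_j^4],\qquad W=\sum_{i\ \rm free}\frac{\xi_i}{|\xi_{\rm f}|}\,[v_i^3].$$

Both are bounded, and $|W|\lesssim E$. Equation (S13) gives

$$\dot W=-i|\xi_{\rm f}|P+O(|\xi_{\rm f}|E+\dot M),\qquad\dot P=O(|\xi_{\rm f}|E+\dot M).$$

Therefore

$$\partial_t(WP^*)=-i|\xi_{\rm f}||P|^2+O\big(|\xi_{\rm f}|E|P|+|\xi_{\rm f}|E^2+\dot M\big).$$

We integrate in time, absorb the mixed term, and also use the trivial bound $\int_0^t|P|^2dt'\lesssim t$. This gives

$$\int_0^t|P|^2dt'\lesssim\int_0^tE^2dt'+M(t)\min\big(t,|\xi_{\rm f}|^{-1}\big).$$

Integration over $|\xi|\le1$ then yields

$$\int_{|\xi|\le1}\int_0^t|P|^2\,dt'\,d\xi\lesssim\Sigma+M(t)\ln t.\tag{S14}$$

It remains to relate $P$ to the pressure. Write $f=2p+(f-2p)$. The first part contributes to $P$ the spatial Fourier transform of $2p$, multiplied by $\int v_j^4e^{-i\xi\cdot b}dk$. This factor equals $3/8$ at $\xi=0$, so its modulus exceeds $1/4$ for $|\xi|\le\rho_0$ if $\rho_0$ is small.

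In the second part we again expand $e^{-i\xi\cdot b}$. The coefficients of order $l$ are Fourier transforms of functions bounded pointwise by $C^lh/l!$. After multiplication by $\chi$, the squared norm of this part on $|\zeta|\le\rho_0$ is $\lesssim\|\chi h\|_{-1}^2$. By Eqs. (S1), (S2) and (S7), this is $\lesssim\delta^2Z+\delta^{-6}\Sigma$.

For small fixed $\delta$, Eqs. (S8) and (S14) now give

$$Z\lesssim\Sigma+M(t)\ln t.$$

Together with Eq. (S12), this implies $M(t)\lesssim\Sigma\ln t\lesssim(\ln t)^2$, which proves statement (C).

If at least two directions are free, as for a vertical force in a cubic lattice, $|\xi_{\rm f}|^{-1}$ is locally integrable. The logarithm in Eq. (S14) is then absent, and the bound (5) improves to $\sqrt{\ln t}$.
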